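# Optimal tomography-free test of fully quantum fluctuation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fully quantum fluctuation theorems extend the second law to systems with quantum correlations and coherence. Their experimental validation rests on a tomographically reconstructed state, and the existing direct protocol requires the eigenbasis of that state. We here show that no such knowledge is needed. A fixed collective measurement on $N$ copies of an unknown state leaves the average state unchanged and yields an entropy production that obeys an exact detailed fluctuation theorem for every $N$. Separate detailed and integral relations follow for heat, correlations and coherence. For a state with $\nu$ unknown parameters, the measured entropy production reproduces its Bayesian-network value with mean squared error at most $\nu/N$, whatever the spectrum. Its mean exceeds the true one by asymptotically $\nu/2N$ at full rank. No nondisturbing, state-independent scheme that obeys the detailed theorem has a smaller excess, for any state or any $N$.

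---

Fluctuation theorems constrain the statistics of entropy production by comparing a process with its time reverse [1]. For quantum systems they are usually formulated with two projective energy measurements [2], as in the heat exchange relation of Jarzynski and Wójcik [3]. The first measurement erases coherence and quantum correlations. Micadei, Landi and Lutz avoided this loss with a dynamic Bayesian network, in which local energies are conditioned on the eigenstates of the global density operator [4] (see also Refs. [5,6]). Micadei *et al.* confirmed the resulting fully quantum fluctuation theorems for two nuclear spins [7].

That confirmation requires the state to be known. All path probabilities in Ref. [7] are computed from tomographic data, and a relation such as $\langle e^{-I_0}\rangle=1$ for the stochastic mutual information then holds for whichever full-rank matrix is reconstructed. A later protocol samples the network directly, but assumes that the eigenbasis has been determined [8], as does its recent application to engines [9]. Other approaches give up something else. Quasiprobabilities may be negative or complex [10,11]. End-point measurements [12] and measurements of the work operator [13] have positive probabilities, but their fluctuation relations acquire corrections that depend on the dynamics. The collective measurements of Ref. [14] reduce backaction without removing it.

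We here construct a direct test that has positive probabilities, has no backaction on average, and uses measurements that depend on neither the state nor the dynamics. Its detailed fluctuation theorem is exact in any finite dimension and for any number of copies. We further show that it recovers the network of Refs. [4,7] at an explicit rate, and that it is optimal. The results are theoretical, and no experiment is reported.

We consider two systems $A$ and $B$ of total dimension $d$, with product energy basis $|j\rangle=|ab\rangle$. They start in a state $\rho=\sum_sP_s|s\rangle\langle s|$ and evolve under a unitary $U$. In heat exchange the marginals of $\rho$ are thermal, at inverse temperatures $\beta_A$ and $\beta_B$, and we write $g_j$ for the product of the two Gibbs weights. Thermal marginals are needed only to interpret the results. The network of Ref. [4] assigns to initial and final energies the probability

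$$
P_{\rm BN}(j_0,j_1)=\sum_sP_s\,|\langle j_0|s\rangle|^2\,|\langle j_1|U|s\rangle|^2 . \tag{1}
$$

To allow for a known conservation law, we partition the basis into sectors $k$, with projectors $\Omega_k$ and dimensions $d_k$. We write $i\sim j$ for labels in the same sector. We assume only that $\rho$ and $U$ belong to the algebra $\mathcal A$ of operators that commute with every $\Omega_k$. The state then has $\nu=\sum_kd_k^2-1$ unknown parameters. A single sector means that nothing is known, and $\nu=d^2-1$. For the states of Ref. [7], the sectors may be taken as the shells of total energy.

Let $D=\sum_kd_k\Omega_k$, and introduce the swap within sectors and its partial transpose,

$$
V=\sum_{i\sim j}|i\rangle\langle j|\otimes|j\rangle\langle i|,\qquad
\Phi=\sum_{i\sim j}|i\rangle\langle j|\otimes|i\rangle\langle j| . \tag{2}
$$

For $N$ copies of $AB$, labeled $1,\dots,N$, and one further system labeled $0$, define

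$$
X=\frac1N\Big(D_N+\sum_{n=1}^{N-1}V_{nN}\Big),\qquad
Y=\frac1N\sum_{n=1}^N\Phi_{n0}. \tag{3}
$$

Both operators are familiar in the case of one sector. The sum in $X$ is a Jucys–Murphy element [15], and $Y$ is the operator of port-based teleportation, whose spectrum is known [16]. The idea of using swaps to turn an unknown state into an observable comes from Ref. [17]. Related collective measurements estimate spectra and entropies [18], prepare eigenstates [19], and transform unknown states [20]. Our contribution is to show that $X$ and $Y$ form an exact and optimal forward–reverse pair.

In the *forward* experiment, we prepare $N$ copies of $\rho$ and measure $X$ together with the sector of copy $N$. The outcome is $\xi=(x,k)$, with $x>0$. Copy $N$ then evolves under $U$, and its local energies are measured with result $j$. We call the joint probability $P_f(\xi,j)$.

In the *reverse* experiment, we prepare system $0$ in $|j\rangle$ with any chosen probabilities $r_j>0$. It evolves under $U^T$, which is the reversed propagator when time reversal is complex conjugation in the energy basis. We then measure its sector and the observable $Y$, using $N$ fresh copies of $\rho$ as a reference. The outcome is again a pair $\xi=(x,k)$, now with $x\ge0$, and the joint probability is $P_r(j,\xi)$.

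Let $\rho_\xi$ be the unnormalized state of copy $N$ after the forward outcome $\xi$. Let $E_\xi^T$ be the positive operator that represents the reverse outcome $\xi$ on system $0$. They satisfy (Methods)

$$
\rho_\xi=xE_\xi,\qquad \sum_\xi E_\xi=\mathbb 1,\qquad \sum_\xi\rho_\xi=\rho . \tag{4}
$$

These identities take the place of the spectral decomposition, with the measured number $x$ in the role of $P_s$. By the last one, all coherences survive on average, and the final energy statistics are exactly those of the unobserved process.

Since $P_f=\langle j|U\rho_\xi U^\dagger|j\rangle$ and $P_r=r_j\langle j|UE_\xi U^\dagger|j\rangle$, we obtain our first result. For every $N\ge1$ and all $\rho,U\in\mathcal A$,

$$
P_f(\xi,j)=e^{\sigma}P_r(j,\xi),\qquad \sigma=\ln\frac{x}{r_j}. \tag{5}
$$

The two sides are separately measured histograms, and $\sigma$ is read off from each run. Summing over $x>0$ gives

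$$
\langle e^{-\sigma}\rangle=1-\Lambda,\qquad 0\le\Lambda\le 2^d\,e^{-NP_{\min}/2}. \tag{6}
$$

Here $P_{\min}$ is the smallest eigenvalue of $\rho$. The quantity $\Lambda$ is the probability of $x=0$ in the reverse experiment, a measurable case of absolute irreversibility [21]. For full-rank $\rho$ and $N\ge d$, it can be made exactly zero by first heralding on a fixed projector of the $N$ copies. The herald fails with at most the probability on the right of Eq. (6) (Supplementary Information).

The equalities (4)–(6) also hold for drifting or mutually correlated copies, provided that their joint state lies in $\mathcal A^{\otimes N}$ and that they are randomly relabeled. In that case $\rho$ is their average state. The equalities are nevertheless a real test of the dynamics. If $U$ is replaced by a channel $\mathcal E$, the heralded average becomes $\sum_jr_j\langle j|\mathcal E(\mathbb 1)|j\rangle$, which in general differs from one.

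To obtain the heat, we follow Ref. [8] and take the initial energies $j_0$ from a run with $U=\mathbb 1$ and the same outcome $\xi$. Forward and reverse paths with $x>0$ then have probabilities $P_f(\xi,j_1)P(j_0|\xi)$ and $P_r(j_1,\xi)P(j_0|\xi)$, where $P(j_0|\xi)=\langle j_0|\rho_\xi|j_0\rangle/\mathrm{Tr}\rho_\xi$. The choice $r=g$ gives $\sigma=\beta_AQ_A+\beta_BQ_B+I_0$. Here $Q_A$ and $Q_B$ are the local energy changes, and $I_0=\ln(x/g_{j_0})$ is the measured stochastic mutual information. If the sectors are energy shells, then $Q_A=-Q_B=Q$ on every path. With $\Delta\beta=\beta_A-\beta_B$, Eq. (5) yields

$$
\frac{P_f(Q,I_0)}{P_r(-Q,I_0)}=e^{Q\Delta\beta+I_0},\qquad
\frac{P_f(Q)}{P_r(-Q)}=\frac{e^{Q\Delta\beta}}{\Psi(Q)},\qquad
\Psi(Q)=\langle e^{-I_0}\,|\,Q\rangle . \tag{7}
$$

The factor $\Psi$ is thus fixed by forward data alone, and it predicts the reverse histogram. The reverse process here starts in the product Gibbs state, whereas in Ref. [7] it starts in a correlated state. The Supplementary Information extends Eq. (5) to an unknown correlated initial state in both directions, and to open systems.

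The individual contributions are covered as well. Let $p_l$ be the energy populations at the initial ($l=0$) and final ($l=1$) times, which require only local energy measurements. Define the mutual informations $I_l=\ln[x/(p_l(a_l)p_l(b_l))]$ and the coherences $C_l=\ln[x/p_l(a_l,b_l)]$. Each equals $\sigma$ for a suitable $r$, with $U=\mathbb 1$ when $l=0$. Each therefore obeys its own detailed theorem, with its own reverse experiment:

$$
\frac{P_f(I_l)}{P_r(-I_l)}=e^{I_l},\qquad \frac{P_f(C_l)}{P_r(-C_l)}=e^{C_l}. \tag{8}
$$

As usual, a reverse run is assigned the value $-\sigma$. Each quantity also obeys the integral relation (6). The classical mutual informations and local relative entropies of Ref. [7] depend only on the populations, so their statistics are reproduced exactly.

Our second result identifies what is measured. For independent copies, $\rho_\xi$ is diagonal in any eigenbasis of $\rho$ adapted to the sectors, and (Methods)

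$$
P_f(\xi,j)=\sum_sP_s\,P(\xi|s)\,|\langle j|U|s\rangle|^2 \tag{9}
$$

for a conditional distribution $P(\xi|s)$. The experiment is therefore the Bayesian network with a noisy readout of $P_s$. Each of $\sigma$, $I_l$ and $C_l$ differs from its network value by $\delta=\ln(x/P_s)$. The mean excess is $\varepsilon_N=\langle\delta\rangle=\langle\ln x\rangle+S(\rho)$, with $S$ the von Neumann entropy. For every state,

$$
\langle\delta^2\rangle\le\frac{\nu}{N},\qquad 0\le\varepsilon_N\le\ln\Big(1+\frac{\nu}{N}\Big). \tag{10}
$$

These bounds require neither a spectral gap nor a lower bound on the eigenvalues. The measured two-time distribution, and with it the heat distribution, also converges:

$$
\frac12\sum_{j_0,j_1}\big|P_f(j_0,j_1)-P_{\rm BN}(j_0,j_1)\big|\le\frac{2\nu}{N\kappa^2}. \tag{11}
$$

Here $\kappa$ is the minimum of $|\ln(P_s/P_t)|$ over populated eigenstates $s\ne t$ in a common sector. Some such condition is necessary, because Eq. (1) depends on the choice of eigenbasis when $\kappa=0$. Finally, for every fixed full-rank state, degenerate or not (Supplementary Information),

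$$
\varepsilon_N=\frac{\nu}{2N}+O\Big(\frac{\ln N}{N^2}\Big). \tag{12}
$$

Our third result is that this excess cannot be reduced. By a *scheme* we mean any instrument $\{\mathcal I_m\}$ with finitely many outcomes that maps $N$ copies to one system, together with numbers $x_m>0$. Neither may depend on $\rho$ or $U$. We require it to be nondisturbing, $\sum_m\mathcal I_m(\rho^{\otimes N})=\rho$ for all states in $\mathcal A$. Its entropy production is $\ln(x_m/r_j)$ and its excess is $\varepsilon'_N=\langle\ln x_m\rangle+S(\rho)$. We prove three statements (Methods).

(i) Suppose that a fixed reverse measurement on system $0$ and $N$ copies of $\rho$ makes Eq. (5) hold for all $\rho,U\in\mathcal A$. Then, for every state and every $N$,

$$
\varepsilon_N'(\rho)\ge\varepsilon_N(\rho). \tag{13}
$$

(ii) Suppose only that $\langle e^{-\sigma}\rangle\le1$ for all $\rho,U\in\mathcal A$ and all $r$. Let $\mathbb E$ denote the Hilbert–Schmidt average over states in $\mathcal A$. Then any sequence of such schemes satisfies

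$$
\liminf_{N\to\infty}N\,\mathbb E\,\varepsilon'_N\ge\frac\nu2 , \tag{14}
$$

and the measurement of $X$ attains this bound.

(iii) Under the hypothesis of (ii), with a single sector, suppose that $N-1$ copies are measured one at a time, possibly adaptively, and that the results control an instrument on the last copy. Then $\varepsilon'_N\ge S(\rho)+\ln P_{\max}$ for all $N$, where $P_{\max}$ is the largest eigenvalue. This bound is positive unless all nonzero eigenvalues are equal.

An excess of $\nu/2N$ is thus the price of obeying a fluctuation theorem without knowing the state. By (iii), single-copy tomography followed by feedforward cannot meet both exact requirements and also converge. The coefficient $\nu/2$ is the one known from the redundancy $(\nu/2)\ln N$ of universal coding [22].

These results are consistent with the no-go theorems for state-independent measurements. Reference [14] demands exact agreement with two-point statistics for incoherent states, which here holds within the error (11). Reference [23] demands a Jarzynski equality in the energy change alone, whereas $I_0$ fluctuates at finite $N$ even for product states.

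For the two spins of Ref. [7], the shells are $\{00\}$, $\{01,10\}$ and $\{11\}$, so that $\nu=5$. Let $N_k$ copies, including the last one, be found in the shell of the last copy. In the outer shells, $x=N_k/N$ is an ordinary frequency. In the middle shell each pair is a pseudospin-1/2, and $X$ is a central-spin Heisenberg interaction. If these $N_k$ pseudospins have total spin $\ell$, then $Nx=N_k/2+\ell+1$ when the first $N_k-1$ have spin $\ell-\tfrac12$, and $Nx=N_k/2-\ell$ when they have spin $\ell+\tfrac12$. The nominal parameters of the correlated state in Ref. [7] give $\kappa\approx3$, so the bound (11) is about $1/N$. Equation (5) can be tested with $N=2$, although an accurate value of the mutual information, about $0.2$ for that state, calls for $N$ of order $10^2$.

In summary, fully quantum fluctuation theorems can be tested by direct measurement on an unknown state. The detailed relations are exact at every copy number, the measured quantities converge to those of the Bayesian network, and the excess entropy production is the smallest possible. The cost is coherent control over several copies, which replaces tomography and knowledge of the eigenbasis.

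## Methods

*Forward–reverse identity.* Let $R$ be any $N$-copy state that commutes with permutations and with the sector projectors of each copy, for example $\rho^{\otimes N}$. Let $\Pi_\xi$ and $\tilde\Pi_\xi$ be the forward and reverse projectors, set to zero if $\xi$ is not a possible outcome. Since $R$ commutes with $\Pi_\xi$, we have $\rho_\xi=\mathrm{Tr}_{1\dots N-1}(R\Pi_\xi)$, and these operators sum to $\rho$. The operators $E_\xi$ are defined by $\mathrm{Tr}(E_\xi O)=\mathrm{Tr}[(R\otimes O^T)\tilde\Pi_\xi]$ for all $O$. They are positive and sum to $\mathbb 1$. Both $\rho_\xi$ and $E_\xi$ lie in $\mathcal A$.

Direct multiplication gives $\Phi_{N0}^2=D_N\Phi_{N0}$ and, for $n<N$,

$$
\Phi_{n0}\Phi_{N0}=\sum_{i\sim j\sim j'}|i\rangle\langle j|_n\otimes|j\rangle\langle j'|_N\otimes|i\rangle\langle j'|_0=V_{nN}\Phi_{N0}.
$$

Hence $Y\Phi_{N0}=X\Phi_{N0}$. The operator $Y$ commutes with permutations of the copies and with all sector projectors, and therefore with $X$. It follows that $f(Y)\Phi_{N0}=f(X)\Phi_{N0}$ for every polynomial $f$. Systems $N$ and $0$ share a sector on the range of $\Phi_{N0}$, so $\tilde\Pi_\xi\Phi_{N0}=\Pi_\xi\Phi_{N0}$. For $O\in\mathcal A$,

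$$
\begin{aligned}
x\,\mathrm{Tr}(E_\xi O)&=\mathrm{Tr}[(R\otimes O^T)\tilde\Pi_\xi Y]
=\mathrm{Tr}[(R\otimes O^T)\tilde\Pi_\xi\Phi_{N0}]\\
&=\mathrm{Tr}[(R\otimes O^T)\Pi_\xi\Phi_{N0}]
=\mathrm{Tr}(\rho_\xi O).
\end{aligned}
$$

The second step uses permutation symmetry, and the last uses $\mathrm{Tr}_0(O_0^T\Phi_{N0})=O_N$. This proves Eq. (4). Taking $R\propto\mathbb 1$ and $O=\mathbb 1$ shows that every eigenvalue of $X$ is a nonzero eigenvalue of $Y\ge0$, so forward outcomes have $x>0$. The expression for $P_r$ follows from $U^T|j\rangle\langle j|U^*=(U^\dagger|j\rangle\langle j|U)^T$.

*Accuracy.* Let $R=\rho^{\otimes N}$, choose each $|s\rangle$ inside a sector, and call the dimension of that sector $d_s$. If a unitary $u$ is diagonal in this basis, then $u^{\otimes N}$ commutes with $R$ and $\Pi_\xi$, so $u$ commutes with $\rho_\xi$. Thus $\rho_\xi=\sum_sP_sP(\xi|s)|s\rangle\langle s|$, which gives Eq. (9).

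From $\mathrm{Tr}_n(\rho_nV_{nN})=\rho_N$ we find $\sum_\xi x\rho_\xi=[D\rho+(N-1)\rho^2]/N$. For $P_s>0$ this reads

$$
\langle x|s\rangle:=\sum_\xi x\,P(\xi|s)=\frac{d_s+(N-1)P_s}{N}. \tag{15}
$$

Using $\sum_sd_s=\nu+1$ and Eq. (4), we obtain

$$
\langle e^{\delta}\rangle=\sum_{s:P_s>0}\langle x|s\rangle\le1+\frac\nu N,\qquad
\langle e^{-\delta}\rangle=\sum_{\xi:x>0}\mathrm{Tr}(E_\xi\rho)\le1 .
$$

Equation (10) follows from $\delta^2\le e^\delta+e^{-\delta}-2$ and from Jensen's inequality.

The measured pair $(j_0,j_1)$ can be generated as follows. Draw $\xi$, then draw $s$ and $s'$ independently from the posterior distribution given $\xi$. Draw $j_1$ with probability $|\langle j_1|U|s\rangle|^2$ and $j_0$ with probability $|\langle j_0|s'\rangle|^2$. Replacing $s'$ by $s$ gives Eq. (1), so the distance in Eq. (11) is at most $\mathrm{Prob}(s\ne s')$. Both labels lie in sector $k$, so $s\ne s'$ implies $|\delta-\delta'|\ge\kappa$, where $\delta'=\ln(x/P_{s'})$. Conditional independence gives $\langle(\delta-\delta')^2\rangle\le2\langle\delta^2\rangle\le2\nu/N$. Markov's inequality completes the proof.

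*Optimality under the detailed theorem.* By polarization, the operators $\rho^{\otimes N}\otimes O^T$, with $\rho$ a state in $\mathcal A$ and $O\in\mathcal A$, span $\mathrm{Sym}^N(\mathcal A)\otimes\mathcal A$. This space contains $Y$. The Hilbert–Schmidt projection $\mathcal S$ onto it dephases every system between sectors and averages over permutations of the copies. It is therefore positive and unital.

Let $\{F_m\}$ be the reverse measurement in (i). It may have extra outcomes, to which we assign $x_m=0$. The operators $U^\dagger|j\rangle\langle j|U$ span $\mathcal A$, so Eq. (5) means that

$$
\mathrm{Tr}[\mathcal I_m(\rho^{\otimes N})O]=x_m\mathrm{Tr}[F_m(\rho^{\otimes N}\otimes O^T)]\qquad\text{for all }O\in\mathcal A .
$$

Summed over $m$, the left side equals $\mathrm{Tr}(\rho O)=\mathrm{Tr}[Y(\rho^{\otimes N}\otimes O^T)]$. Hence $\sum_mx_m\mathcal S(F_m)=Y$, where the operators $\mathcal S(F_m)$ are positive and sum to $\mathbb 1$. The function $\varphi(x)=x\ln x$ is operator convex on $[0,\infty)$, so Jensen's operator inequality [24] gives $\sum_m\varphi(x_m)\mathcal S(F_m)\ge\varphi(Y)$. Taking the trace against $\rho^{\otimes N}\otimes\mathbb 1$ yields $\langle\ln x_m\rangle\ge\langle\ln x\rangle$, which is Eq. (13).

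*Optimality under the integral inequality.* The hypothesis of (ii) is equivalent to

$$
\sum_mx_m^{-1}\,\mathrm{Tr}[\mathcal I_m(\rho^{\otimes N})\,\tau]\le1\qquad\text{for all states }\rho,\tau\in\mathcal A . \tag{16}
$$

Define $J_m=\mathcal S\big(\sum_{ij}\mathcal I_m^\dagger(|i\rangle\langle j|)\otimes|i\rangle\langle j|\big)$, which is positive by complete positivity. It satisfies $\mathrm{Tr}[J_m(\rho^{\otimes N}\otimes O^T)]=\mathrm{Tr}[\mathcal I_m(\rho^{\otimes N})O]$ for $O\in\mathcal A$. As above, nondisturbance implies $\sum_mJ_m=Y$.

A Hilbert–Schmidt random state is $\rho=M/\mathrm{Tr}M$, where $M=GG^\dagger$ and the $\nu+1$ entries of $G\in\mathcal A$ are independent standard complex Gaussians. Gaussian integration by parts gives the standard recursion

$$
\mathbb E[M^{\otimes N}\otimes M]=\big(\mathbb E[M^{\otimes N}]\otimes\mathbb 1\big)\Big(D_0+\sum_{n=1}^NV_{n0}\Big).
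$$

The trace $\mathrm{Tr}M$ is independent of $\rho$ and is Gamma distributed with shape $\nu+1$. Its moments of order $N+1$ and $N$ thus have the ratio $N+\nu+1$. Normalizing and transposing system $0$, we get

$$
\mathbb E[\rho^{\otimes N}\otimes\rho^T]=\bar RZ,\qquad \bar R=\mathbb E[\rho^{\otimes N}]\otimes\mathbb 1,\qquad Z=\frac{D_0+NY}{N+\nu+1}.
$$

The left side is Hermitian, so $\bar R$ and $Z$ commute. With $\Pi^Z_z$ the spectral projectors of $Z$, the numbers $\pi(m,z)=\mathrm{Tr}(J_m\bar R\,\Pi_z^Z)$ are therefore nonnegative. Their $m$-marginal is the averaged outcome distribution of the scheme. By $\sum_mJ_m=Y$ and Eq. (4), their $z$-marginal is the averaged distribution of $z=(d_k+Nx)/(N+\nu+1)$ in our forward experiment.

Averaging Eq. (16) with $\tau=\rho$ gives $\sum_{m,z}\pi(m,z)\,z/x_m\le1$. By Jensen's inequality, $\mathbb E\langle\ln x_m\rangle\ge\mathbb E\langle\ln z\rangle$. The bounds $v/(1+v)\le\ln(1+v)\le v$ imply

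$$
N\ln\frac zx\ge\frac{d_k}{x+d_k/N}-(\nu+1).
$$

We average at fixed $s$, using convexity and $\langle x|s\rangle\le P_s+d_s/N$ from Eq. (15). This gives

$$
N\,\mathbb E\,\varepsilon_N'\ge\mathbb E\Big[N\varepsilon_N+\sum_s\frac{d_sP_s}{P_s+2d_s/N}-(\nu+1)\Big].
$$

By Eq. (10), the bracket is uniformly bounded. Almost every state has full rank, and for such a state the bracket tends to $\nu/2$ by Eq. (12). Dominated convergence proves Eq. (14), and likewise $N\,\mathbb E\,\varepsilon_N\to\nu/2$.

*Single-copy measurements.* In case (iii), each $\mathcal I_m(\rho^{\otimes N})$ is a sum of terms $w(\rho)K\rho K^\dagger$. The weight $w(\rho)$ is a product of Born probabilities $\mathrm{Tr}(F\rho)$ with nonzero $F\ge0$, so it is positive on a dense set of pure states. For these states, nondisturbance forces $K|\psi\rangle\propto|\psi\rangle$. By continuity every vector is an eigenvector of $K$, and $K\propto\mathbb 1$. Thus $\mathcal I_m(\rho^{\otimes N})\propto\rho$ for all $\rho$. Equation (16), with $\tau$ a leading eigenstate of $\rho$, gives $P_{\max}\langle1/x_m\rangle\le1$. Jensen's inequality then gives $\langle\ln x_m\rangle\ge\ln P_{\max}$.

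## Supplementary Information

*Spectrum and herald.* The spectrum of $Y$ is known [16], and we recall a short derivation. Fix the sector of every system, with system $0$ and $N_k$ of the copies in sector $k$. On this subspace $NY=\sum_{i,j\in k}T_{ij}\otimes|i\rangle\langle j|$, where $T_{ij}=\sum_n|i\rangle\langle j|_n$. We use three standard facts about $U(d_k)$ [25]:

- The $N_k$ copies decompose into irreducible representations labeled by Young diagrams $\lambda$ with $N_k$ boxes and at most $d_k$ rows.
- The Casimir operator $\sum_{ij}T_{ij}T_{ji}$ has the value $c(\lambda)=\sum_q\lambda_q(\lambda_q+d_k+1-2q)$.
- The product of $\lambda$ with the dual of the defining representation contains only highest weights $\lambda-e_q$, in which the entry $\lambda_q$ is lowered by one.

This product is generated by $T_{ij}-|j\rangle\langle i|_0$, and its Casimir operator is $c(\lambda)+d_k-2NY$. The eigenvalues of $NY$ therefore have the form

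$$
\tfrac12\big[c(\lambda)+d_k-c(\lambda-e_q)\big]=\lambda_q+d_k-q . \tag{S1}
$$

In particular, forward outcomes lie in $[1/N,d]$. The value (S1) vanishes only if $q=d_k$ and $\lambda$ has fewer than $d_k$ rows.

Let $\Pi_{\rm full}$ project onto the subspace in which the diagram of every sector $k$ has $d_k$ rows. It commutes with $Y$, with permutations and with the sector projectors, and $Y$ is invertible on its range. Hence $\Lambda\le1-\mathrm{Tr}(R\,\Pi_{\rm full})$. The heralded state, proportional to $\Pi_{\rm full}R\,\Pi_{\rm full}$, satisfies the assumptions behind Eq. (4) and has $\Lambda=0$.

For $R=\rho^{\otimes N}$, draw a word of $N$ independent letters $s$ with probabilities $P_s$. The diagram of sector $k$ is distributed as the Robinson–Schensted–Knuth shape of the subword of letters from that sector [26]. Its number of rows is the length of the longest strictly decreasing subsequence [27]. It therefore has $d_k$ rows exactly when all letters of the sector have appeared in decreasing order. The waiting time for this event is a sum of $d_k$ independent geometric variables with parameters $P_s$. At the argument $(1-P_{\min}/2)^{-1}$, each has the generating function $P_s/(P_s-P_{\min}/2)\le2$. By Markov's inequality, the waiting time exceeds $N$ with probability at most $2^{d_k}e^{-NP_{\min}/2}$. Since $\sum_k2^{d_k}\le2^d$, the bound in Eq. (6) follows. For $P_{\min}=0$ it is trivial.

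*Asymptotic excess.* Let $\rho$ have full rank, and write $X=\rho_N+W$ with

$$
W=\frac{D_N-\rho_N}{N}+\frac1N\sum_{n<N}v_n,\qquad v_n=V_{nN}-\rho_N .
$$

For a fixed polynomial $f$, expand $\langle f(x)\rangle=\mathrm{Tr}[\rho^{\otimes N}f(\rho_N+W)]$ in powers of $W$. A product that contains some $v_n$ exactly once has zero mean, because $\mathrm{Tr}_n(\rho_nv_n)=0$. Terms with $m$ factors of $W$ are thus $O(N^{-\lceil m/2\rceil})$, and those with $m\ge3$ are $O(N^{-2})$.

The first-order term is $N^{-1}\sum_sP_s(d_s-P_s)f'(P_s)$. The second-order term is $\sum_{s,t}P_s\,f[P_s,P_t,P_s]\,\langle W_{st}W_{ts}\rangle$. Here square brackets denote divided differences, and $W_{st}=\langle s|W|t\rangle_N$ acts on the other copies. For $s\sim t$ we have $(v_n)_{st}=|t\rangle\langle s|_n-\delta_{st}P_s$, which gives

$$
\langle W_{st}W_{ts}\rangle=\frac{P_t-\delta_{st}P_s^2}{N}+O(N^{-2}).
$$

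For $s\not\sim t$, $W_{st}$ vanishes. Symmetrizing with $f[P_s,P_t,P_s]+f[P_t,P_s,P_t]=f'[P_s,P_t]$, we arrive at

$$
\langle f(x)\rangle=\sum_sP_sf(P_s)+\frac{\mathcal L(f)}N+O(N^{-2}), \tag{S2}
$$

$$
\mathcal L(f)=\sum_sP_s(d_s-P_s)f'(P_s)+\frac12\sum_{s\sim t}P_sP_t\,f'[P_s,P_t]-\frac12\sum_sP_s^3f''(P_s).
$$

The functional $\mathcal L$ involves only the first two derivatives of $f$ at the eigenvalues. For the logarithm, $f'[P_s,P_t]=-1/(P_sP_t)$. There are $\nu+1$ ordered pairs $s\sim t$, so

$$
\mathcal L(\ln)=\nu-\frac{\nu+1}2+\frac12=\frac\nu2 .
$$

To pass from polynomials to the logarithm, let $h$ be a polynomial that matches $\ln$ and its first three derivatives at each eigenvalue. Let $b(x)=\prod_P(x-P)^4$, where $P$ runs over the distinct eigenvalues. Equation (S2) gives $\langle h\rangle=-S(\rho)+\nu/2N+O(N^{-2})$ and $\langle b\rangle=O(N^{-2})$. On $[P_{\min}/2,d]$, the ratio $|\ln x-h(x)|/b(x)$ is bounded. On $[1/N,P_{\min}/2]$, $b$ is bounded away from zero and $|\ln x|\le\ln N$. Hence $|\ln x-h(x)|\le C(1+\ln N)\,b(x)$ for every outcome, with $C$ independent of $N$. Averaging proves Eq. (12).

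*Two unknown states and open dynamics.* Let the reverse process start from $N'$ copies of a second unknown state $\rho'\in\mathcal A$, with outcomes $\eta=(y,k')$ and operators $E'_\eta$. Let the dynamics have Kraus operators $K_\mu$, with a recorded index $\mu$. We assume that the reversed operators are $e^{-\sigma_\mu/2}K_\mu^T$, where $\sigma_\mu$ is the entropy change of the environment [6]. Unitary evolution is the case of a single $\mu$ with $\sigma_\mu=0$.

In each direction, measure $X$ on the copies of the initial state, evolve the last copy, and measure $Y$ against the copies of the other state. By Eq. (4),

$$
P_f(\xi,\mu,\eta)=x\,\mathrm{Tr}\big(E_\eta'^{\,T}K_\mu E_\xi K_\mu^\dagger\big),\qquad
P_r(\eta,\mu,\xi)=y\,e^{-\sigma_\mu}\,\mathrm{Tr}\big(E_\xi^TK_\mu^TE'_\eta K_\mu^*\big).
$$

The two traces are equal by transposition. For all $N$ and $N'$ we thus have

$$
y\,P_f(\xi,\mu,\eta)=x\,e^{\sigma_\mu}P_r(\eta,\mu,\xi). \tag{S3}
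$$

This is a detailed fluctuation theorem for the entropy production $\ln(x/y)+\sigma_\mu$, in which neither state is known.
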